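# Bounding the Exact Density Functional of the Unitary Fermi Gas from Its Bulk Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact density functional of the zero-range unitary Fermi gas. We prove that it lies between two functionals built only from the bulk energy and the gradient-squared term. The bounds hold for every density with finite gradient energy and are uniform in the particle number. They assume neither superfluidity nor a derivative expansion. The main tool is a way of removing particles in small clusters, so that no resonant pair is ever split. The same tool shows that the bulk energy predicts the energy of $N$ harmonically trapped fermions with relative error $O(N^{-2/9})$.

---

The energy of the homogeneous unitary Fermi gas is fixed by one number, $\xi\approx0.37$ [1,2]. Carlson and Gandolfi [3] added two gradient terms to this bulk energy, fitted them to Monte Carlo calculations in periodic potentials, and reproduced the energies of trapped clusters of up to 80 particles. Gradient corrections have also been studied with effective field theory and model functionals [4,5]. Later work added droplet-edge and phonon-loop terms [6] and further simulations of trapped systems [7]. These expansions assume that the exact functional is nearly local, and they give no bound on the error.

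Rigorous results are more limited. Goto recently proved stability of the zero-range gas and the existence of its homogeneous thermodynamic limit [8]. The local density approximation has been proved for free fermions [9,10], for Coulomb systems [10] and for smooth short-range potentials [11]. The last two proofs use the free kinetic energy, which is infinite at unitarity.

In this paper we prove the local density approximation for the exact functional of the unitary gas. The error is controlled by the gradient-squared term alone. Unlike the Coulomb estimate of Ref. [10], ours needs no $L^p$ gradient norm with $p>3$, so the density may have holes and rough edges.

We set $\hbar^2/2m=1$ and write $r_{ij}$ for the distance between two particles of opposite spin. A wave function $\Psi$ is *admissible* if

- it is antisymmetric within each spin species;
- $\Psi\prod r_{ij}$ is Lipschitz;
- its support is compact and contains no configuration with three particles at one point.

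Choose $r_0$ so small that, near the support, no particle has two others within $r_0$. Let $u(r)>0$ be smooth, equal to $1/r$ near zero and to $1$ for $r\ge r_0$. With $J=\prod u(r_{ij})$, the Hamiltonian is defined by the form

$$
H(\Psi)=\int\Big[J^2\,|\nabla(\Psi/J)|^2-2|\Psi|^2\sum_{ij}\frac{\Delta u}{u}(r_{ij})\Big],\tag{1}
$$

where $\Delta u$ is evaluated at $r>0$. This is the Bethe–Peierls model at infinite scattering length. Integration by parts shows that it does not depend on $u$.

Two properties follow directly from Eq. (1). First, $H$ is additive over groups of particles that stay a positive distance apart. Second, real Lipschitz functions with $\sum_a\chi_a^2=1$ obey the localization formula (compare Ref. [12])

$$
\sum_aH(\chi_a\Psi)=H(\Psi)+\int|\Psi|^2\sum_a|\nabla\chi_a|^2.\tag{2}
$$

An *ensemble* $\Gamma$ is a probability mixture of normalized admissible states with any particle numbers, including the vacuum. Its energy $H(\Gamma)$ and total density $\rho_\Gamma$ are averages. The exact functional is

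$$
F[\rho]=\inf\{\liminf_k H(\Gamma_k):\ \rho_{\Gamma_k}\to\rho\ \text{in }L^1\}.
$$

It is convex and lower semicontinuous. We compare it with

$$
T_0=c_0\int\rho^{5/3},\qquad T_2=\int|\nabla\sqrt\rho|^2,\qquad c_0=\tfrac35(3\pi^2)^{2/3}.
$$

The leading functional of Ref. [3] is $\xi T_0+c_2T_2$.

Let $e_n$ be the infimum of the energy of $n$ particles in the open unit cube, and define $\xi c_0=\inf_{n\ge1} e_n/n^{5/3}$. Filling subcubes with copies of one state, half of them spin-reversed, shows that this infimum is the thermodynamic limit of the unpolarized gas. By scaling and Jensen's inequality, an ensemble in a cube of side $\ell$ with mean particle number $\bar n$ satisfies

$$
H(\Gamma)\ge\xi c_0\,\bar n^{5/3}/\ell^2.\tag{3}
$$

Our main result is the following. **There is a universal constant $C$ such that, for every density with $\sqrt\rho\in H^1(\mathbb R^3)$ and every $0<\varepsilon\le1$,**

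$$
\boxed{\;-\varepsilon T_0-\frac{C}{\varepsilon^{2}}\,T_2\ \le\ F[\rho]-\xi T_0\ \le\ \varepsilon T_0+\frac{C}{\varepsilon^{3}}\,T_2\;}\tag{4}
$$

When $s=T_2/T_0\le1$, optimizing over $\varepsilon$ gives $-Cs^{1/3}\le F/T_0-\xi\le Cs^{1/4}$. For a fixed density profile containing $N$ particles, $s\propto N^{-2/3}$. Throughout, $c$ and $C$ denote positive universal constants that may change from line to line.

We use one external many-body result. Theorem 3 of Ref. [10] provides a one-body density matrix $0\le\gamma\le1$ with density $\rho$ and kinetic energy at most $C(T_0+T_2)$. Such a $\gamma$ is realized by a mixture of spin-up Slater determinants. These do not interact, and admissible states approximate them in $H^1$. Hence

$$
F[\rho]\le C(T_0+T_2).\tag{5}
$$

We first need the opposite inequality,

$$
H(\Gamma)\ge c\,(T_0+T_2)[\rho_\Gamma],\tag{6}
$$

which also gives $\xi>0$. By convexity it suffices to treat one state $\Psi$. As in Goto's proof of positivity [8], we pass through the lattice.

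Let $G(x)=1/(4\pi|x|)+O(|x|^{-3})$ be the Green function of $\mathbb Z^3$. The Hubbard Hamiltonian $H_b$ with spacing $b$ is at unitarity when its attraction, in lattice units, is $g=2/G(0)$. Its two-body part then annihilates $G$.

After mollification we may assume that $\Psi/J$ is smooth. Replace $u$ by $u+\chi\,[4\pi G(\mathbf r/b)/b-1/r]$, where the smooth cutoff $\chi$ equals one near zero and is supported where $u=1/r$. Then sample the state on the lattice. Its energy is the discrete version of Eq. (1). The potential term converges uniformly as $b\to0$, and the weights are bounded by $C\prod(r_{ij}+b)^{-2}$. The lattice energy and density therefore converge to those of $\Psi$.

For the lattice state, set $\gamma_\sigma(x,y)=\langle a^\dagger_{x\sigma}a_{y\sigma}\rangle$ and $a_\sigma[f]=\sum_xf(x)a_{x\sigma}$. Then $\|a_\sigma[f]\|=\|f\|$ and $\|a_\sigma[f]\Psi\|=\|\gamma_\sigma^{1/2}f\|$. With $A_\sigma=\gamma_\sigma+\eta$ and $\eta>0$, consider

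$$
z\mapsto a_\uparrow[A_\uparrow^{1/4-z/2}\delta_x]\;a_\downarrow[A_\downarrow^{z/2-1/4}\delta_x]\,\Psi .
$$

This function is analytic and bounded for $0\le\operatorname{Re}z\le1$. The two operators anticommute, so on both edges its norm is at most $\|A_\uparrow^{1/4}\delta_x\|\,\|A_\downarrow^{1/4}\delta_x\|$. The three-lines theorem at $z=1/2$, followed by $\eta\to0$, gives

$$
\langle n_{x\uparrow}n_{x\downarrow}\rangle\le\phi_\uparrow(x,x)\,\phi_\downarrow(x,x),\qquad\phi_\sigma=\gamma_\sigma^{1/2}.
$$

The square root is familiar from Müller's functional [13].

Write $\phi_\sigma(x,y)=G(x-y)\Theta_\sigma(x,y)$. The operator $-\Delta-(g/2)\delta_y$ annihilates $G(\cdot-y)$. Summing by parts,

$$
\langle H_b\rangle\ge\sum_\sigma\Big[\operatorname{Tr}(-\Delta)\gamma_\sigma-\frac g2\sum_x\phi_\sigma(x,x)^2\Big]=\sum_x\tau(x),
$$

$$
\tau(x)=\sum_{\sigma,y,e}G(x-y)\,G(x+e-y)\,|\Theta_\sigma(x+e,y)-\Theta_\sigma(x,y)|^2,
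$$

where $e$ runs over the three positive unit vectors. Since $\rho_\sigma(x)=\sum_y|\phi_\sigma(x,y)|^2$,

$$
\big|\sqrt{\rho_\sigma(x+e)}-\sqrt{\rho_\sigma(x)}\big|^2\le\sum_yG(x-y)^2\,|\Theta_\sigma(x+e,y+e)-\Theta_\sigma(x,y)|^2.
$$

The kernel $\Theta_\sigma$ is Hermitian and neighboring values of $G$ are comparable. Thus $T_2\le C\sum\tau$.

Next fix $y$ and a cube $Q$ of side $\ell$, and let $\bar\Theta$ be the mean of $\Theta(\cdot,y)$ on $Q$. Then

$$
\sum_QG^2|\Theta-\bar\Theta|^2\le C\ell^2\sum_QG^2|\nabla_x\Theta|^2,\qquad\sum_QG^2\le\frac C{|Q|}\Big(\sum_QG\Big)^2.
$$

If $\operatorname{dist}(y,Q)\ge\ell$, then $G$ is constant on $Q$ up to a bounded factor, and the first bound is Poincaré's inequality. Otherwise $G\ge c/\ell$ on $Q$, and it follows from Hardy's inequality on the cube. The second bound follows from $G\asymp(1+|x-y|)^{-1}$. Together they give

$$
\sum_{x\in Q}|\phi|^2\le\frac C{|Q|}\Big|\sum_{x\in Q}\phi\Big|^2+C\ell^2\sum_QG^2|\nabla_x\Theta|^2.
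$$

Sum over $y$ and use the Pauli bound $\|\phi\|\le1$. Along a subsequence $b\to0$, we obtain a measure $\tau$ of mass at most $H(\Psi)$ such that

$$
\int_Q\rho\le C_1+C\ell^2\tau(Q)
$$

for every closed cube.

We finish by combining local exclusion and uncertainty, as in Ref. [14]. If $N\le2C_1$, the Sobolev bound $T_0\le CN^{2/3}T_2$ suffices. Otherwise, center at each point of the support a cube containing mass $2C_1$. On such a cube $\ell^{-2}\le C\tau(Q)$, so

$$
\int_Q\rho^{5/3}\le C\int_Q|\nabla\sqrt\rho|^2+C\tau(Q).
$$

Summing over a Besicovitch subcover proves Eq. (6).

The energy also controls the distances between particles. Let $d_j$ be the distance from $X_j$ to its $K$th nearest particle, counting $j$ itself as the first, with $d_j=\infty$ if $N<K$. We show that there is a universal integer $K\ge3$ such that

$$
\Big\langle\sum_jd_j^{-2}\Big\rangle\le C\,H(\Psi).\tag{7}
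$$

Related nearest-neighbor bounds for free fermions appear in Ref. [15].

Let $D(z)$ be the distance from a point $z$ to its $K$th nearest particle. Consider all pairs $(z,\ell)$ with $\ell=2^k\le\ell_*$ and $z\in\ell\mathbb Z^3$. Mark each pair independently with amplitude $\sin\theta(D(z)/\ell)$, and leave it unmarked with the corresponding cosine. Here $\theta(s)$ equals $\pi/2$ for $s\le2$, vanishes for $s\ge3$, and is linear in between. Only finitely many pairs can be marked on the support of $\Psi$. Define

$$
Y=\sum_{z,\ell}\ell^{-2}\,\mathbf 1\{D(z)\le2\ell\}.
$$

A pair contributes to the error in Eq. (2) only if $D(z)<3\ell$, and then it contributes at most $C\ell^{-2}$. In that case the nearest point $z'\in4\ell\mathbb Z^3$ has $D(z')\le8\ell$, so $(z',4\ell)$ is counted in $Y$ unless $4\ell>\ell_*$. The total error is therefore at most $C\langle Y\rangle+CN/\ell_*^2$, with $C$ independent of $K$.

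Condition on the set of marks, and let $\rho$ be the resulting density. Each marked ball $B(z,3\ell)$ contains at least $K$ particles. On that ball the Hardy–Littlewood maximal function obeys $\mathcal M\rho\ge cK/\ell^3$. Summing a geometric series over scales and applying the maximal inequality gives

$$
Y\le\sum_{\rm marked}\ell^{-2}\le C\int(\mathcal M\rho/K)^{5/3}\le CK^{-5/3}T_0[\rho].
$$

Applying Eq. (6) to each conditional state yields

$$
\langle Y\rangle\le CK^{-5/3}\big[H(\Psi)+\langle Y\rangle+N/\ell_*^2\big].
$$

We now fix $K$ large enough to absorb $\langle Y\rangle$ on the left.

Assign particle $j$ to the scale with $\ell/2<d_j\le\ell$ and to its nearest point $z\in\ell\mathbb Z^3$. Then $D(z)\le2\ell$. Dividing the cube around $z$ into 64 parts shows that at most $64K$ particles are assigned to one pair. Thus $\sum_jd_j^{-2}\le256KY$ for large $\ell_*$. Letting $\ell_*\to\infty$ proves Eq. (7).

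We can now remove particles from a state at a controlled cost. Removing them independently would split close pairs, and the remaining partner would have infinite kinetic energy. We remove whole clusters instead.

Let $\alpha(x)\in[0,\pi/2]$ be Lipschitz, set $v=\sin^2\alpha$, and let $\lambda(x)>0$ be 1-Lipschitz. From any ensemble $\Gamma$ with density $\rho$ we construct an ensemble $\Gamma'$ satisfying

$$
H(\Gamma')\le H(\Gamma)+\int\rho|\nabla\alpha|^2+C\int v\,\Big(dm+\frac{\rho}{\lambda^2}\,dx\Big),\tag{8}
$$

$$
\rho_{\Gamma'}(x)=\Big\langle\sum_i\delta(x-X_i)\prod_j\big[1-v(X_j)\,p_{ji}\big]\Big\rangle.\tag{9}
$$

Here $m=\langle\sum_j d_j^{-2}\delta_{X_j}\rangle$ has mass at most $CH(\Gamma)$ by Eq. (7). The probabilities $p_{ji}$ depend on the configuration and satisfy

$$
p_{jj}=1,\qquad\sum_ip_{ji}\le K,\qquad p_{ji}=0\ \text{ if }\ |X_i-X_j|\ge\lambda(X_j).
$$

They are translation invariant when $\lambda$ is constant.

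For each particle $j$, list the distances to its $K$ nearest particles, capped at $\lambda(X_j)$, as $0=t_1\le\dots\le t_K$. Thus $t_K=\min(d_j,\lambda(X_j))$. For $1\le k<K$ put

$$
w_k=\big(t_{k+1}-t_k-t_K/2K\big)_+ .
$$

Then $\sum_kw_k\ge t_K/2$. With amplitude $w_k/|w|$, let the cluster $S_j$ consist of the $k$ nearest particles.

The amplitude for each particular subset is Lipschitz on the support of the state, because it vanishes before a particle can cross the gap. The squared gradients of these amplitudes sum to at most $C/t_K^2$. Let $p_{ji}$ be the probability that $i\in S_j$.

Independently for each $j$, do nothing with amplitude $\cos\alpha(X_j)$, or discard $S_j$ with amplitude $\sin\alpha(X_j)$. This partition of unity has total squared gradient at most

$$
\sum_j\Big[|\nabla\alpha(X_j)|^2+Cv(X_j)\big(d_j^{-2}+\lambda(X_j)^{-2}\big)\Big].
$$

Combine all outcomes with the same discarded set by taking the square root of the sum of their squared amplitudes. By Cauchy–Schwarz, this cannot increase the squared gradient. The combined amplitudes are symmetric among the kept particles and among the discarded ones.

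A kept particle is at least $t_K/2K$ away from every member of a discarded cluster. The energy in Eq. (2) therefore splits into a kept part and a discarded part. The discarded part is nonnegative by Eq. (6). Fixing the discarded coordinates and averaging over them defines $\Gamma'$ and proves Eqs. (8) and (9).

Suppose further that $\alpha=\pi/2$ near the faces of a partition into cubes. Then no kept particle approaches a face, and $\Gamma'$ splits into ensembles in the separate cubes whose energies and densities add.

The same construction cuts a finite block out of the bulk. Fix a cube $Q$ of side $\ell$, a density $\rho_0$, and a constant $\lambda$. Let $\alpha$ be $\ell$-periodic and equal to $\pi/2$ near the faces.

Choose an $n$-particle state in a cube of side $L=(n/\rho_0)^{1/3}$ with energy at most $(1+\varepsilon)\xi c_0\rho_0^{5/3}L^3$. Take $n$ so large that $\kappa=(1+2\ell/L)^{-3}\ge1-\varepsilon$. Translate the state by a uniform random vector in $Q$ and apply the removal. Move each of the at most $(L/\ell+2)^3$ pieces into $Q$, give it weight $\kappa(\ell/L)^3$, and assign any remaining weight to the vacuum. Equations (8) and (9) give an ensemble in $Q$ with

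$$
H_Q\le(1+\varepsilon)\xi c_0\rho_0^{5/3}\ell^3+\rho_0\int_Q\Big[|\nabla\alpha|^2+C(\rho_0^{2/3}+\lambda^{-2})\,v\Big]\tag{10}
$$

and density

$$
\rho_Q=\kappa\rho_0(1-v)Z,\qquad Z(x)=\frac1n\sum_i\Big\langle\prod_{j\ne i}\big[1-v(x+X_j-X_i)\,p_{ji}\big]\Big\rangle .
$$

Each factor in the product lies in $[0,1]$. Consequently

$$
0\le1-Z\le k*v,\qquad|\nabla Z|\le k*|\nabla v|,\tag{11}
$$

where $k$ is a positive measure of mass at most $K$, supported in $|x|\le\lambda$. Convolutions with $k$ always act on periodic extensions from $Q$.

To prove Eq. (4) we adapt the cubes to the density. It suffices to take $\varepsilon\le10^{-3}$ and to allow $C\varepsilon$ in place of $\varepsilon$.

Put $M=\varepsilon^{-3}$. If $\int\rho\le M$, then $T_0\le C\varepsilon^{-2}T_2$, and Eq. (4) follows from $F\ge0$ and Eq. (5). Otherwise, let $R(x)$ be the smallest radius of a ball about $x$ containing mass $M$. This function is 1-Lipschitz and bounded away from zero. Since $\mathcal M\rho\ge cM/R^3$,

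$$
\int\frac{\rho}{(\varepsilon R)^2}\le CT_0.\tag{12}
$$

Take a random nested dyadic grid, uniformly translated at each scale [16], and denote its average by $\mathbb E$. The *cells* are the maximal grid cubes whose side satisfies $\ell\le R/10$ throughout the cube. They tile space, each contains mass at most $M$, and $R/24\le\ell\le R/10$ on each.

The faces of the cell containing $x$ lie in a fixed level of the grid, with spacing comparable to $R(x)$. Hence $x$ lies within $30\varepsilon\ell$ of these faces with probability at most $C\varepsilon$. Let $\alpha_s$ equal $\pi/2$ within $\varepsilon\ell$ of the faces and decrease linearly to zero at distance $2\varepsilon\ell$.

For the lower bound, apply the removal with $\alpha=\alpha_s$ and $\lambda=\varepsilon R$ to ensembles whose densities converge to $\rho$. The density is unchanged on the part $Q^\circ$ of each cell that lies farther than $30\varepsilon\ell$ from its faces. Average Eq. (8) over the grid and use Eq. (3) in each cell. Fatou's lemma and Eq. (12) give

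$$
(1+C\varepsilon)F[\rho]+C\varepsilon T_0\ge\xi c_0\,\mathbb E\sum_Q\ell^{-2}\Big(\int_{Q^\circ}\rho\Big)^{5/3}.\tag{13}
$$

Replacing $Q^\circ$ by $Q$ changes a term of the sum by at most $\tfrac53M^{2/3}\ell^{-2}\int_{Q\setminus Q^\circ}\rho$. By Eq. (12), the averaged sum of these changes is at most $C\varepsilon T_0$.

Put $g=\rho^{5/6}$, with mean $\bar g$ on $Q$. The Jensen, Poincaré–Sobolev and Hölder inequalities give, in turn,

$$
\int_Q\rho^{5/3}-\ell^{-2}\Big(\int_Q\rho\Big)^{5/3}\le\int_Q(g-\bar g)^2\le C\|\nabla g\|^2_{L^{6/5}(Q)}\le CM^{2/3}\int_Q|\nabla\sqrt\rho|^2.
$$

Since $M^{2/3}=\varepsilon^{-2}$, substitution into Eq. (13) proves the lower bound in Eq. (4).

For the upper bound we must reproduce the density exactly. By lower semicontinuity, we may assume that $f=\sqrt\rho$ is Lipschitz with compact support. In each cell let $\bar f$ be the mean of $f$, and leave the cell empty if $\bar f=0$. Otherwise set

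$$
\rho_0=\bar f^2,\qquad h=\min(f,\bar f),\qquad y=|f-\bar f|,\qquad\lambda=\varepsilon\ell .
$$

Then $\rho_0\ell^3\le\int_Q\rho\le M$, so $\rho_0^{2/3}\le\lambda^{-2}$. Poincaré's inequality gives $\int_Qy^2\le\ell^2\int_Q|\nabla f|^2$.

Use the block of Eq. (10) with

$$
\cos\alpha=\sqrt{1-\varepsilon}\;(h/\bar f)\cos\alpha_s .
$$

Differentiation, Cauchy–Schwarz and $2y/\bar f\le\varepsilon+y^2/(\varepsilon\bar f^2)$ show that

$$
|\nabla\alpha|^2\le|\nabla\alpha_s|^2+\frac{|\nabla f|^2}{\varepsilon\bar f^2},\qquad v\le2\varepsilon+\sin^2\alpha_s+\frac{y^2}{\varepsilon\bar f^2}.
$$

The blocks occupy disjoint cells. Take their antisymmetrized product and average over the grid. Equations (10) and (12), together with $\rho_0^{5/3}\ell^3\le\int_Q\rho^{5/3}$, give an ensemble $\Gamma_1$ with

$$
H(\Gamma_1)\le(\xi+C\varepsilon)T_0+C\varepsilon^{-3}T_2.\tag{14}
$$

The density in a cell is $\rho_Q=\kappa(1-\varepsilon)h^2\cos^2\alpha_s\,Z\le\rho$. Let $I$ be the indicator of the layer within $3\varepsilon\ell$ of the faces. Equation (11) implies

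$$
\rho-\rho_Q\le C(\varepsilon+I)\rho+B,\qquad B=2\bar fy+y^2+2\bar f\,k*y,\tag{15}
$$

$$
|\nabla\rho_Q|\le Cf\Big[|\nabla f|+k*|\nabla f|+\frac{fI}{\varepsilon\ell}\Big].\tag{16}
$$

We supply the missing density by a small admixture of free fermions, a use of convexity related to that in Ref. [10]. Put $r=\rho-(1-\varepsilon)\rho_{\Gamma_1}$, so that $r\ge\varepsilon\rho$. Since $\rho=(1-\varepsilon)\rho_{\Gamma_1}+\varepsilon(r/\varepsilon)$, Eq. (5) gives

$$
F[\rho]\le H(\Gamma_1)+C\varepsilon^{-2/3}T_0[r]+CT_2[r].\tag{17}
$$

Because $\mathbb EI\le C\varepsilon$, Eq. (15) gives $r\le C\varepsilon\rho+\mathbb EB$. Convolution with $k$ has norm at most $K$ on every $L^p(Q)$. We also have

$$
\varepsilon^{-2/3}(\bar fy)^{5/3}\le\varepsilon\bar f^{10/3}+\varepsilon^{-1}\bar f^{4/3}y^2,\qquad\int_Qy^{10/3}\le CM^{2/3}\int_Q|\nabla f|^2,
$$

by Young's and Sobolev's inequalities. Using $\bar f^{4/3}\ell^2\le\varepsilon^{-2}$ and summing over cells,

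$$
\varepsilon^{-2/3}T_0[r]\le C\varepsilon T_0+C\varepsilon^{-3}T_2.
$$

Finally, $\mathbb E[I/(\varepsilon\ell)]\le C/R$. Equations (16) and (12) therefore give

$$
T_2[r]\le\int_{\rho>0}\frac{|\nabla r|^2}{4\varepsilon\rho}\le\frac C\varepsilon\Big(T_2+\int\frac\rho{R^2}\Big)\le\frac C\varepsilon T_2+C\varepsilon T_0.
$$

Inserting these two estimates and Eq. (14) into Eq. (17) completes the proof of Eq. (4).

We now turn to the trapped clusters of Ref. [3]. Let $E(N)$ be the ground-state energy of $N/2$ fermions of each spin in the potential $V=\omega^2x^2/4$, and let $E_{TF}=\omega(3N)^{4/3}/4$. For every even $N\ge2$,

$$
\big|E(N)/E_{TF}-\sqrt\xi\,\big|\le CN^{-2/9}.\tag{18}
$$

To derive this, set $\omega=1$ and take $N$ large; the remaining cases are absorbed into $C$. With $P(\nu)=\max_{\rho\ge0}(\nu\rho-\xi c_0\rho^{5/3})$,

$$
\sqrt\xi\,E_{TF}=\max_\mu\Big[\mu N-\int P(\mu-V)\Big],
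$$

and the maximizing $\mu$ is of order $N^{1/3}$. Use equal cubes with centers $x_Q$, and choose $\ell=N^{1/18}$, $\varepsilon=N^{-2/9}$ and $\lambda=\varepsilon\ell=N^{-1/6}$. Both $\varepsilon N^{4/3}$ and $\ell^2N$ then equal $N^{10/9}$.

The block with $\alpha=\alpha_s$ has mean particle number at least $(1-C\varepsilon)\rho_0\ell^3$. For $0<\nu\le CN^{1/3}$, Eq. (10) gives

$$
\min_{n\ge0}(e_n/\ell^2-\nu n)\le-\ell^3P(\nu)+C\varepsilon\ell^3N^{5/6}.\tag{19}
$$

By Eq. (3), the minimizing $n$ is at most $CN^{2/3}$.

Take a grid with a vertex at the origin, and fill each cube with a minimizing number of particles for $\nu=\mu'-V(x_Q)$. Put spin-reversed states in opposite cubes. Average each state with its inversion about the cube center, so that its potential energy is $nV(x_Q)+O(n\ell^2)$.

Equation (19) shows that the total occupation exceeds $N$ when $\mu'$ is a large multiple of $N^{1/3}$. Increase $\mu'$ from zero, resolving ties one pair of cubes at a time, and stop just before the total exceeds $N$. At most $CN^{2/3}$ particles are missing. They can be placed as a balanced free gas in one cube just outside the cloud, at cost $O(N)$. Summing Eq. (19), with midpoint-rule error $O(\ell^2N)$, gives

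$$
E(N)\le\mu'N-\int P(\mu'-V)+CN^{10/9}\le\sqrt\xi\,E_{TF}+CN^{10/9}.
$$

Conversely, apply the removal with $\alpha_s$ to a state close to the minimum, and average over grid translations. The energy cost is $O(\varepsilon N^{4/3})$, and $O(\varepsilon N)$ particles are lost. Before the removal, replacing $V$ by its values at the cube centers adds exactly $\ell^2N/16$ on average. Since $V\ge0$, Eq. (3) implies that the kept mean occupations $n_Q$ satisfy

$$
E(N)+CN^{10/9}\ge\mathbb E\sum_Q\Big[\frac{\xi c_0n_Q^{5/3}}{\ell^2}+V(x_Q)n_Q\Big]\ge\mu N(1-C\varepsilon)-\int P(\mu-V).
$$

Choosing the maximizing $\mu$ proves Eq. (18).

In summary, the two structures in the leading functional of Ref. [3] bound the exact functional of the unitary Fermi gas from both sides. The near-locality assumed in that fit is thus a consequence of the zero-range Hamiltonian. It holds for arbitrary densities, including ones that separate into sheets or have irregular edges.

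The constants are not optimized and do not yield useful numerical error bars for $N\le80$. The bounds also do not determine $c_2$ or resolve shell effects, since the expected gradient correction has relative size $N^{-2/3}$. Reaching that order would require a localization method whose cost is smaller than a surface energy.

---

[1] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).

[2] J. Carlson, S. Gandolfi, K. E. Schmidt, and S. Zhang, Phys. Rev. A **84**, 061602(R) (2011).

[3] J. Carlson and S. Gandolfi, arXiv:1406.3591.

[4] D. T. Son and M. Wingate, Ann. Phys. **321**, 197 (2006); G. Rupak and T. Schäfer, arXiv:0804.2678.

[5] L. Salasnich and F. Toigo, arXiv:0809.1820; M. M. Forbes, arXiv:1211.3779.

[6] S. Hellerman and I. Swanson, arXiv:2010.07967; V. Pellizzani, arXiv:2107.12127; S. Hellerman *et al.*, arXiv:2111.12094 and arXiv:2311.14793.

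[7] G. Palkanoglou, R. Curry, and S. Gandolfi, arXiv:2607.14214.

[8] Y. Goto, arXiv:2612.22150.

[9] P. T. Nam, arXiv:1704.07188; R. Seiringer and J. P. Solovej, arXiv:2303.04504.

[10] M. Lewin, E. H. Lieb, and R. Seiringer, arXiv:1903.04046.

[11] N. Mietzsch, arXiv:2004.12746.

[12] T. Moser and R. Seiringer, arXiv:1807.00739.

[13] A. M. K. Müller, Phys. Lett. A **105**, 446 (1984).

[14] D. Lundholm and J. P. Solovej, Commun. Math. Phys. **322**, 883 (2013); R. L. Frank and R. Seiringer, arXiv:1112.5617, for a different point-interaction model.

[15] E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **118**, 177 (1988).

[16] F. Nazarov, S. Treil, and A. Volberg, Acta Math. **190**, 151 (2003).
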